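\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}

\title{A Short Proof for Secure Source Coding with a Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\par\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem in which Alice conveys a memoryless source losslessly to Bob over a link overheard by Eve, while a helper, Helen, sends a private message about a correlated source. Tandon, Ulukus and Ramchandran gave the rate-equivocation regions when this message reaches only Bob (one-sided helper) and when it also reaches Alice (two-sided helper), with and without further side information at Bob. We derive all four regions by one short, self-contained argument. Helen bins a quantized version of her observation, and Alice bins everything she sees. Alice does not decode Helen's message, and no secret key is extracted. Reliability and secrecy both follow from a single first-moment bound on the probability mass of a bin. The argument also shows exactly when the two-sided formula requires Helen to randomize, and gives the region when she cannot.
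\end{abstract}

\section{Introduction}
Shannon's cipher system \cite{Shannon} protects a source with a key that is independent of it. In the helper problem of Ahlswede and K\"orner \cite{AK} and Wyner \cite{Wyner}, the decoder receives a message that is correlated with the source and serves to compress it. Tandon, Ulukus and Ramchandran \cite{TUR} studied how far one private message can do both jobs.

In their model, Alice holds $X^n$, Helen holds $Y^n$, and Bob may hold side information $W^n$. Eve sees Alice's message but not Helen's. The central result of \cite{TUR} concerns a two-sided helper of rate $R_y$: Alice can transmit at the lowest rate possible without secrecy, and still leave Eve with equivocation $\min(H(X),R_y+I(X;W))$.

The difficulty is the lower bound on the equivocation. Helen's message is correlated with the source, so it cannot be used directly as a one-time pad. We avoid separating out the part that could be so used. Alice applies a random function to the pair consisting of her source sequence and Helen's message, and Jensen's inequality bounds what the result reveals.

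\medskip\noindent
\textbf{Related Work}: Prabhakaran and Ramchandran \cite{PR} observed that equivocation can improve when Alice knows Bob's side information. Coded side information, with an eavesdropper who has her own observation, was studied in \cite{GEP,VP}.

The two-sided proof in \cite{TUR} lets Alice recover Helen's codeword $V^n$ and send the position of $X^n$ in the corresponding conditionally typical set. It relies on the Markov lemma, on near-uniformity of Helen's index and of the source within each set, and on near-disjointness of these sets. The last property fails for $R_y>I(X;V)$, because $2^{nR_y}$ sets of about $2^{nH(X|V)}$ sequences must then overlap heavily among the $2^{nH(X)}$ typical ones. The closest later work is that of Chia and Kittichokechai \cite[Section V]{CK}, who treat a more general lossy problem with a stochastic helper. They convey a codeword to both terminals, generate a secret key in two parts, and scramble Alice's message with it.

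Our tools are classical. Encrypting by a random function goes back to Shannon's random cipher \cite{Shannon}. Satpathy and Cuff \cite{SC} discuss a related random enumeration when Alice and Bob share uncoded side information. Lemma \ref{lem:bin} combines Slepian-Wolf coding by random binning \cite{SW,Cover} with an entropy form of privacy amplification \cite{BBCM,Hayashi}, where the use of Jensen's inequality is standard. Quantizing blocks and then treating them as letters is the method of Wyner and Ziv \cite{WZ}, and our greedy quantizer follows the maximal code idea of Feinstein \cite{Feinstein}. The converse is a condensed form of the one in \cite{TUR}. Our contribution is the way these tools are combined, chiefly in Lemma \ref{lem:code}.

\medskip\noindent
\textbf{Summary of Main Results}: Section \ref{sec:main} states the one-sided and two-sided regions. We carry $W$ throughout, so that two statements cover Theorems 1--4 of \cite{TUR}. Both are proved with one coding scheme and one converse. The proof needs no Markov lemma, no count of typical sequences, no uniformity of Helen's message and no key generation. It assumes only the basic entropy inequalities (including Fano's), the weak law of large numbers and Carath\'eodory's theorem.

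One point of the model needs care. The codes in \cite{TUR} are defined by functions, while Remark 1 there lets Helen send an independent random key. The two-sided formula holds in general under the second reading. We prove it under that reading, and we also determine the exact region under the first. Section \ref{sec:example} illustrates the difference.

\section{Main Results}\label{sec:main}
\subsection{One-Sided Helper}
Let $(X_i,Y_i,W_i)$ be i.i.d.\ copies of a finite-valued triple $(X,Y,W)$ for which $Y\to X\to W$ is a Markov chain. A constant $W$ gives the model without uncoded side information, with $p(x,y)$ arbitrary. Logarithms are binary, and $h$ is the binary entropy function.

In a code of length $n$, Helen sends $J_y=f_y(Y^n)$, Alice sends $J_x=f_x(X^n)$, and Bob estimates $X^n$ from $(J_x,J_y,W^n)$. An encoder is \textit{randomized} if it may also use independent private randomness. We call $(R_x,R_y,\Delta)$ achievable if, for every $\epsilon>0$, some code has error probability at most $\epsilon$, message sets of sizes at most $2^{n(R_x+\epsilon)}$ and $2^{n(R_y+\epsilon)}$, and
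\begin{align}
H(X^n|J_x)\geq n(\Delta-\epsilon).
\end{align}
The slack $\epsilon$ amounts to taking the usual closure of the achievable set, which is left implicit in \cite{TUR}.

\begin{Theo}\label{thm:one}
With a one-sided helper, $(R_x,R_y,\Delta)$ is achievable if and only if
\begin{align}
R_x&\geq H(X|V,W),\label{eq:Rx}\\
R_y&\geq I(Y;V|W),\label{eq:Ry}\\
\Delta&\leq I(X;V,W)\label{eq:D1}
\end{align}
for some distribution $p(x,y,w)p(v|y)$ with $|\mathcal V|\leq|\mathcal Y|+2$. This holds whether or not the encoders are randomized.
\end{Theo}
This contains Theorems 1 and 3 of \cite{TUR}. Here and below, allowing a larger alphabet for $V$ does not change the region.

\subsection{Two-Sided Helper}
Now Alice receives Helen's message too, so that $J_x=f_x(X^n,J_y)$. The other definitions are unchanged.

\begin{Theo}\label{thm:two}
With a randomized two-sided helper, $(R_x,R_y,\Delta)$ is achievable if and only if (\ref{eq:Rx}) and (\ref{eq:Ry}) hold for some distribution $p(x,y,w)p(v|y)$ with $|\mathcal V|\leq|\mathcal Y|+2$, and
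\begin{align}
\Delta\leq\min\big(H(X),\,R_y+I(X;W)\big).\label{eq:D2}
\end{align}
With a deterministic helper, the same is true after replacing $R_y$ in (\ref{eq:D2}) by $\min(R_y,H(Y|W))$. In both cases it is immaterial whether Alice is randomized.
\end{Theo}
The first assertion contains Theorems 2 and 4 of \cite{TUR}. Both of our theorems are proved in the Appendix.

The idea is clearest when Helen describes a function $U$ of her letter $Y$; the general case reduces to this one by grouping letters into blocks. With independent random functions $F$ and $G$:
\begin{enumerate}
\item Helen sends $J_y=F(U^n)$ at rate $H(U|W)$.
\item Alice sends $J_x=G(X^n,J_y)$ at rate $H(X|U,W)$.
\end{enumerate}
For Bob, who knows $J_y$, the message $J_x$ is a bin index of $X^n$. When $X^n$ is fixed instead, the same message is a bin index of $U^n$. Its conditional entropy rate is then the smaller of its own rate and $H(U|X)$. The leakage $H(J_x)-H(J_x|X^n)$ therefore has rate at most the positive part of
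\begin{align}
H(X|U,W)-H(U|X)=H(X|W)-H(U|W).\label{eq:identity}
\end{align}
To verify this identity, expand $H(X,U|W)$ in both orders and use $H(U|X,W)=H(U|X)$, which follows from $Y\to X\to W$. Subtracting the leakage from $H(X)$ gives (\ref{eq:D2}) with $R_y=H(U|W)$.

\begin{Remark}
A deterministic helper attains the right side of (\ref{eq:D2}) exactly when $\min(R_y,H(X|W))\leq H(Y|W)$. It is easy to see that some condition is needed. If $Y$ and $W$ are constant, a deterministic helper sends a constant, and Eve can decode as well as Bob for every $R_y$.
\end{Remark}

\section{Example: Binary Sources}\label{sec:example}
Let $W$ be constant and $X=Y\oplus N$, where $Y\sim\mathrm{Ber}(q)$ and $N\sim\mathrm{Ber}(\alpha)$ are independent and $0<q,\alpha\leq1/2$. Then $H(X)=h(q+\alpha-2q\alpha)\geq h(q)$. By Theorem \ref{thm:two}, the largest two-sided equivocation at any feasible pair of rates is
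\begin{align}
\Delta=\begin{cases}
\min\big(R_y,\,h(q+\alpha-2q\alpha)\big)&\text{for a randomized helper},\\
\min\big(R_y,\,h(q)\big)&\text{for a deterministic helper}.
\end{cases}
\end{align}
The symmetric case $q=1/2$ is the example in \cite{TUR}. There both values equal $\min(R_y,1)$, so randomization is unnecessary. For $q<1/2$, it strictly helps whenever $R_y>h(q)$.

\section{Conclusions}
The one-sided and two-sided regions of \cite{TUR} are attained by the same rule, in which Alice bins all of her input. With a two-sided helper, her bin index can be read as a hash of the source or as a hash of Helen's description. The first reading gives reliability and the second gives the additional equivocation. Randomization at the helper is the special case in which her observation includes independent coins.

\section{Appendix}
\subsection{Achievability for Theorems \ref{thm:one} and \ref{thm:two}}
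All random functions below are independent of the sources and known to every terminal. Error probabilities and entropies are computed for fixed functions and then averaged; we write $\overline H$ and $\overline I$ for the averaged quantities.

\subsubsection{Random Binning}
\begin{Lem}\label{lem:bin}
Let $(A^n,B^n)$ consist of i.i.d.\ copies of a finite-valued pair $(A,B)$, and let $R>0$. For each $n$, let $\Phi$ be a random function such that
\begin{align}
\Pr\{\Phi(a,b)=\Phi(a',b)\}\leq2\cdot2^{-nR}\label{eq:collision}
\end{align}
for all distinct $a,a'\in\mathcal A^n$ and all $b\in\mathcal B^n$. Put $J=\Phi(A^n,B^n)$.
\begin{enumerate}
\item[(i)] If $R>H(A|B)$, then $A^n$ can be decoded from $(J,B^n)$ with average error probability tending to zero.
\item[(ii)] For every $R>0$, we have $\overline H(J|B^n)\geq n\min(R,H(A|B))-o(n)$.
\end{enumerate}
\end{Lem}
\begin{Proof}
Let $P$ be the conditional probability of the true sequence, and $S$ that of the rest of its bin:
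\begin{align}
P=p(A^n|B^n),\qquad S=\sum_{a\neq A^n:\ \Phi(a,B^n)=J}p(a|B^n).
\end{align}
The law of large numbers gives $-\frac1n\log P\to H(A|B)$ in probability, and (\ref{eq:collision}) gives
\begin{align}
\E[S\,|\,A^n,B^n]\leq2\cdot2^{-nR}.\label{eq:moment}
\end{align}

(i) Choosing the most probable member of the bin fails only if $S\geq P$. By (\ref{eq:moment}) and Markov's inequality, this has probability at most $\E\min(1,2\cdot2^{-nR}/P)$, which tends to zero.

(ii) Given $B^n$ and $\Phi$, the observed bin has probability $P+S$. By (\ref{eq:moment}) and Jensen's inequality,
\begin{align}
\overline H(J|B^n)=-\E\log(P+S)&\geq-\E\log(P+2\cdot2^{-nR})\nonumber\\
&\geq n\,\E\min\big(-\tfrac1n\log P,\,R\big)-\log3.
\end{align}
The last expectation tends to $\min(H(A|B),R)$ by bounded convergence.
\end{Proof}

\subsubsection{The Coding Scheme}
\begin{Lem}\label{lem:code}
Let $U$ be a function of $Y$. Deterministic codes achieve $R_x=H(X|U,W)$ and $R_y=H(U|W)$, with $\Delta=I(X;U,W)$ for a one-sided helper and with $\Delta=\min(H(X),H(U|W)+I(X;W))$ for a two-sided helper.
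\end{Lem}
\begin{Proof}
Fix $\delta>0$ and put $r_x=H(X|U,W)+\delta$ and $r_y=H(U|W)+\delta$.
\begin{enumerate}
\item Encoding: Let $F$ and $G$ be independent, uniformly random functions into sets of sizes $\lceil2^{nr_y}\rceil$ and $\lceil2^{nr_x}\rceil$. Helen sends $J_y=F(U^n)$. Alice sends $J_x=G(X^n)$ in the one-sided model and $J_x=G(X^n,J_y)$ in the two-sided model.

\item Decoding: Bob recovers $U^n$ from $J_y$ by Lemma \ref{lem:bin}(i) with $(A,B)=(U,W)$ and $R=r_y$. He then recovers $X^n$ from $J_x$ by the same statement with $(A,B)=(X,(U,W))$ and $R=r_x$.

\item Equivocation, one-sided: We have $I(X^n;J_x)\leq H(J_x)\leq nr_x+1$. The equivocation rate is thus at least $I(X;U,W)-\delta-1/n$.

\item Equivocation, two-sided: For a fixed sequence $x$ and distinct sequences $u,u'$,
\begin{align}
\Pr\{G(x,F(u))=G(x,F(u'))\}\leq2^{-nr_y}+2^{-nr_x},
\end{align}
since either $F$ collides or $G$ collides on distinct inputs. So Lemma \ref{lem:bin}(ii) applies with $(A,B)=(U,X)$ and $R=\min(r_x,r_y)$. As $H(U|X)=H(U|X,W)<r_y$, it gives
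\begin{align}
\tfrac1n\overline I(X^n;J_x)&=\tfrac1n\overline H(J_x)-\tfrac1n\overline H(J_x|X^n)\nonumber\\
&\leq r_x-\min(r_x,H(U|X))+o(1)\nonumber\\
&\leq\max\big(0,\,H(X|W)-H(U|W)\big)+\delta+o(1),
\end{align}
where the last step is (\ref{eq:identity}). Subtracting from $H(X)$, the average equivocation rate is at least $\Delta-\delta-o(1)$.

\item Fixing the code: The pairs $(F,G)$ with error probability above $\delta$ have total probability $o(1)$. The equivocation rate lies in $[0,H(X)]$, so discarding them changes its average by $o(1)$. For large $n$, one of the remaining pairs has equivocation rate at least $\Delta-2\delta$.
\end{enumerate}
Since $\delta$ was arbitrary, the lemma follows.
\end{Proof}

\subsubsection{From Functions to Auxiliary Random Variables}
The next lemma involves no secrecy. It replaces $V$ by a function of a block of $Y$ that uses a prescribed rate in full.

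\begin{Lem}\label{lem:quant}
Fix $p(v|y)$, a number $r$ with $I(Y;V|W)\leq r\leq H(Y|W)$, and $\epsilon>0$. For some $m$, there is a function $U$ of $Y^m$ with
\begin{align}
r\leq\tfrac1mH(U|W^m)\leq r+\epsilon,\qquad\tfrac1mH(X^m|U,W^m)\leq H(X|V,W)+\epsilon.
\end{align}
\end{Lem}
\begin{Proof}
Let $\delta>0$ be small and put $K=2^{m(I(Y;V)+\delta)}$. Call a pair $(y^m,v^m)$ \textit{good} if its empirical distribution is within $\delta$ of $p(y,v)$ in total variation and $p(y^m,v^m)\leq Kp(y^m)p(v^m)$. For large $m$, an i.i.d.\ pair $(Y^m,V^m)$ is good with probability at least $1-\delta$.

We assign words $v^m$ to sequences $y^m$ greedily. Suppose the unassigned sequences have probability above $2\delta$. Then the event that $Y^m$ is unassigned and $(Y^m,V^m)$ is good has probability above $\delta$, and the same holds conditionally on some value $V^m=v^m$. Assign this $v^m$ to every unassigned $y^m$ that forms a good pair with it. These sequences satisfy $p(y^m)\geq p(y^m|v^m)/K$, so their total probability is at least $\delta/K$. The process therefore stops within $K/\delta$ steps. Assign one fixed word to all remaining sequences. The word $Z^m$ assigned to $Y^m$ satisfies
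\begin{align}
H(Z^m)\leq\log(K/\delta+1)\leq m(I(Y;V)+2\delta)
\end{align}
for large $m$.

Let $Q$ be uniform on $\{1,\ldots,m\}$ and independent of the sources. The law of $(Y_Q,Z_Q)$ is the expected empirical distribution of $(Y^m,Z^m)$, so it is within $3\delta$ of $p(y,v)$. Since $Z^m$ is a function of $Y^m$, the law of $(X_Q,W_Q)$ given $(Y_Q,Z_Q)=(y,v)$ is $p(x,w|y)$. Hence $(X_Q,Y_Q,W_Q,Z_Q)$ is within $3\delta$ of $(X,Y,W,V)$ in law. Choose $\delta$ small enough, independently of $m$. Subadditivity and continuity of entropy then give
\begin{align}
\tfrac1mH(X^m|Z^m,W^m)&\leq H(X_Q|Z_Q,W_Q)\leq H(X|V,W)+\epsilon,\label{eq:quantX}\\
\tfrac1mH(Z^m|W^m)&=\tfrac1mH(Z^m)+\tfrac1mH(W^m|Z^m)-H(W)\nonumber\\
&\leq I(Y;V)+2\delta+H(W_Q|Z_Q)-H(W)\nonumber\\
&\leq I(Y;V)-I(W;V)+\epsilon=I(Y;V|W)+\epsilon.
\end{align}
The final equality uses $V\to Y\to W$.

Now append source letters one at a time: let $U_j=(Z^m,Y^j)$ for $j=0,\ldots,m$. The quantity $\frac1mH(U_j|W^m)$ starts at or below $r+\epsilon$ and ends at $H(Y|W)\geq r$. Its increments are at most $\frac1m\log|\mathcal Y|$, which is below $\epsilon$ for large $m$. Take $U$ to be the first $U_j$ for which it is at least $r$. The bound (\ref{eq:quantX}) persists under the extra conditioning.
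\end{Proof}

To finish, suppose that (\ref{eq:Rx}) and (\ref{eq:Ry}) hold. Take $U$ from Lemma \ref{lem:quant} with $r=\min(R_y,H(Y|W))$, and apply Lemma \ref{lem:code} to the source whose letters are the blocks $(X^m,Y^m,W^m)$. Per original letter, the rates are at most $R_x+\epsilon$ and $R_y+\epsilon$. The equivocation is at least $I(X;V,W)-\epsilon$ for a one-sided helper, and at least $\min(H(X),r+I(X;W))$ for a two-sided helper. Letting $\epsilon\to0$ proves achievability in Theorem \ref{thm:one} and in the deterministic case of Theorem \ref{thm:two}.

A randomized helper draws i.i.d.\ copies of a finite-valued $T$, independent of $(X,Y,W,V)$, with $H(T)\geq R_y$. Apply the deterministic result with $(Y,T)$ in place of $Y$ and the same $V$. The Markov chains and the right sides of (\ref{eq:Rx}) and (\ref{eq:Ry}) are unaffected. Since $H(Y,T|W)\geq R_y$, we now have $r=R_y$, and (\ref{eq:D2}) is attained.

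\subsection{Converse for Theorems \ref{thm:one} and \ref{thm:two}}
Take a code, possibly randomized, that meets the definition of achievability with $\epsilon\leq1/2$. Fano's inequality gives
\begin{align}
H(X^n|J_x,J_y,W^n)\leq n\epsilon',\qquad\epsilon'=h(\epsilon)+\epsilon\log|\mathcal X|.\label{eq:fano}
\end{align}
Let $V_i=(J_y,X^{i-1},W^{i-1},W_{i+1}^n)$. It is a function of $Y_i$, the source letters at other times and Helen's randomness, so $V_i\to Y_i\to(X_i,W_i)$. Let $Q$ be an independent uniform time index, put $V=(Q,V_Q)$, and identify $(X,Y,W)$ with $(X_Q,Y_Q,W_Q)$. The joint law then has the form $p(x,y,w)p(v|y)$.

\begin{itemize}
\item Rates: The chain rule gives $H(X^n|J_y,W^n)=nH(X|V,W)$. By (\ref{eq:fano}),
\begin{align}
n(R_x+\epsilon)\geq I(X^n;J_x|J_y,W^n)\geq nH(X|V,W)-n\epsilon'.\label{eq:convX}
\end{align}
Since the source is memoryless,
\begin{align}
n(R_y+\epsilon)\geq I(X^n,Y^n;J_y|W^n)&=\sum_{i=1}^nI(X_i,Y_i;V_i,Y^{i-1}|W_i)\nonumber\\
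&\geq nI(Y;V|W).
\end{align}

\item Equivocation, one-sided: Here $J_x\to X^n\to(J_y,W^n)$, so $I(X^n;J_x)$ is at least the middle term of (\ref{eq:convX}). Hence $H(X^n|J_x)\leq nI(X;V,W)+n\epsilon'$.

\item Equivocation, two-sided: The assumption $Y\to X\to W$ implies $J_x\to X^n\to W^n$. Together with (\ref{eq:fano}), this gives
\begin{align}
H(X^n|J_x)&=I(X^n;W^n|J_x)+H(X^n|J_x,W^n)\nonumber\\
&\leq nI(X;W)+H(J_y|W^n)+n\epsilon'.
\end{align}
The term $H(J_y|W^n)$ is at most $n(R_y+\epsilon)$, and for a deterministic helper it is also at most $nH(Y|W)$. In addition, $H(X^n|J_x)\leq nH(X)$.

\item Cardinality: The vector $\big((p(y))_{y\in\mathcal Y},H(X|V,W),H(Y|V,W)\big)$ is the average over $v$ of
\begin{align}
\big((p(y|v))_{y\in\mathcal Y},\ H(X|W,V=v),\ H(Y|W,V=v)\big).
\end{align}
These points lie in an affine space of dimension $d=|\mathcal Y|+1$. By Carath\'eodory's theorem, their average is a convex combination of at most $d+1$ of them. Use its weights as a new law for $V$, keeping $p(y|v)$ and $p(x,w|y)$. This preserves the source distribution and the right sides of (\ref{eq:Rx})--(\ref{eq:D1}), and leaves $|\mathcal V|\leq|\mathcal Y|+2$.
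\end{itemize}
The channels $p(v|y)$ with this output alphabet form a compact set, and all the bounds are continuous in the channel. Letting $\epsilon\to0$ along a convergent subsequence completes both proofs.

\end{document}
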